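\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\pro}{\mathbb{P}^1}
\newcommand{\gen}{\mathscr{G}}
\newcommand{\jul}{\mathsf{J}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\di}{\mathsf{diam}}
\newcommand{\weakST}{\xrightarrow{\text{weak}^*}}

\begin{document}

\title[Repelling fixed points of rational semigroups]{A short proof that the repelling fixed points\\
of a rational semigroup equidistribute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali and Sridharan showed that the repelling fixed points of the words of length $n$ in a
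finitely generated rational semigroup equidistribute, as $n\to\infty$, with respect to the
equilibrium measure. We give a short, self-contained proof. It rests on a consequence of the
theorems of Montel and Hurwitz: an inverse branch that returns to a given compact part of its domain,
and omits a suitable finite set, has an attracting fixed point. No areas or diameters are estimated,
and no simply connected domain of nearly full measure is constructed. We also give a short proof of
the same authors' lower bound for the Hausdorff dimension of the Julia set.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{S:intro}

A \emph{rational semigroup} is a set of non-constant rational self-maps of $\pro$ that is closed
under composition. Throughout, $S$ is such a semigroup, generated by a finite list
$\gen=(g_1,\dots,g_N)$, and we assume that some generator has degree at least $2$. Equivalently,
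\begin{equation}\label{E:key}
 D\,:=\,\deg(g_1)+\dots+\deg(g_N)\,>\,N.
\end{equation}
The list may contain M\"obius maps, and it may contain repetitions.

\begin{definition}
A \emph{word} of length $|w|=n$ is a tuple $w=(j_1,\dots,j_n)\in\{1,\dots,N\}^n$. It determines the
map $g_w:=g_{j_1}\circ\dots\circ g_{j_n}$; the empty word determines the identity. Different words are
counted separately even when they determine the same map.
\end{definition}

For $a\in\pro$, consider the probability measures
\[
 \nu_n^a\,:=\,D^{-n}\sum_{|w|=n}\ \sum_{g_w(x)=a}\delta_x,
\]
where preimages are repeated according to multiplicity. These are the normalised pullbacks of
$\delta_a$ under the iterates of the holomorphic correspondence $\sum_j\mathsf{graph}(g_j)$.
Dinh and Sibony \cite{DS} proved that, for $a$ outside a polar set, they converge to a measure $\mu_\gen$
that does not depend on $a$ and does not charge polar sets. It is called the \emph{equilibrium measure}.
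Boyd \cite{Boyd} had constructed it when all the generators have degree at least $2$. We need only the
following weaker statement, which still characterises $\mu_\gen$ because polar sets have zero area.
Its standard proof is recalled in subsection~\ref{SS:measure}.

\begin{result}[Dinh--Sibony, \cite{DS}]\label{R:DS}
There is a Borel probability measure $\mu_\gen$ on $\pro$, without atoms, such that
$\nu_n^a\weakST\mu_\gen$ for Lebesgue-almost every $a\in\pro$.
\end{result}

Write $\Rep(f)$ for the set of repelling fixed points of a rational map $f$. The purpose of this
paper is to give a simpler proof of the main theorem of \cite{BS} (Theorem~1.4 there, and
Theorem~4.5 for lists with repetitions). The case $N=1$ is due to Lyubich \cite{Ly}.

\begin{theorem}[Bharali--Sridharan]\label{T:main}
Let $S$ be generated by $\gen=(g_1,\dots,g_N)$, where some $g_j$ has degree at least $2$. Then
\[
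 \mu_n\,:=\,D^{-n}\sum_{|w|=n}\ \sum_{x\in\Rep(g_w)}\delta_x\ \weakST\ \mu_\gen
 \quad\text{as $n\to\infty$.}
\]
\end{theorem}

The proof in \cite{BS} follows a scheme of Lyubich \cite{Ly} and Briend--Duval \cite{BD}. So does the
closest earlier result, Dinh's theorem on sequences of correspondences
\cite[Th\'eor\`eme~4.1]{Dinh}, which assumes that the limiting distribution of critical values is
singular with respect to the equilibrium measure. Besides a count of inverse branches, the scheme has
the following parts:
\begin{itemize}
 \item[$(i)$] the construction of a simply connected domain of nearly full measure over which there
 is little ramification;
 \item[$(ii)$] a bound for the areas of the images of most inverse branches;
 \item[$(iii)$] an area--diameter inequality, which shows that these branches shrink compact sets;
 \item[$(iv)$] a contraction argument, followed by a comparison of the resulting fixed points with the
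 preimages of a generic point.
\end{itemize}
There are also local versions for a single map in any dimension. They avoid $(i)$ by composing two
families of branches \cite{DNT}, or by quantitative estimates on a grid of cells \cite{DDK}, and they
too rely on diameter bounds.

We keep the count of inverse branches and replace the rest by two observations. The first is that a
four-step compactness argument (Lemma~\ref{L:fixed}) gives a fixed point for every returning branch that
omits a certain \emph{finite} set. A word has at most one branch through a given point, so this
requirement costs $O(N^n)$ of the roughly $D^n$ branches. The second is that the branches lost to
critical values can be bounded by a single finite, purely atomic measure $\rho$. Together these give
\begin{equation}\label{E:local}
 \liminf_{n\to\infty}\mu_n(U)\,\geq\,\mu_\gen(U)-\rho(U)
\end{equation}
for \emph{every} open rectangle $U\subset\cplx$. This inequality can be summed over disjoint
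rectangles, and deleting finitely many points then makes $\rho$ small without changing $\mu_\gen$.

\begin{remark}
Several ingredients are borrowed. The induction in Lemma~\ref{L:count} is Lyubich's
\cite[Proposition~4]{Ly}, adapted to semigroups by Boyd \cite{Boyd}. Measuring lost branches by a
postcritical measure, and exploiting its singularity, is Dinh's idea \cite{Dinh}. Grids of cells
appear, for instance, in \cite{DDK}. Normal families of inverse branches with constant limits go back to
Fatou, and Hurwitz's theorem is a familiar source of repelling points (see, e.g., \cite{BeD}). What we
add is the finite-set criterion of Lemma~\ref{L:fixed} and the route through \eqref{E:local}. The argument
is one-dimensional and, unlike that of \cite{DDK}, gives no rate of convergence.
\end{remark}

For completeness we also prove the other theorem announced in \cite{BS} (Theorem~1.6 there). The
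\emph{Julia set} $\jul(S)$ consists of the points with no neighbourhood on which $S$ is a normal family.
Put
\[
 Y\,:=\,\jul(S)\cup g_1(\jul(S))\cup\dots\cup g_N(\jul(S)).
\]

\begin{theorem}[Bharali--Sridharan]\label{T:dim}
Let $S$ and $\gen$ be as in Theorem~\ref{T:main}, and suppose that no generator has a critical point in
$\jul(S)$.
\begin{itemize}
 \item[$a)$] If $Y=\pro$, then $\dim_H\jul(S)=2$.
 \item[$b)$] Otherwise, take a coordinate in which $\infty\notin Y$, and let $M$ be the maximum of
 $|g_j'(z)|$ over $z\in\jul(S)$ and $1\leq j\leq N$. Then $M>1$ and
 \begin{equation}\label{E:dim}
  \dim_H\jul(S)\,\geq\,\frac{\log\max_j\deg(g_j)}{\log M}.
 \end{equation}
 For every $N$, equality holds for some such semigroup with $N$ generators.
\end{itemize}
\end{theorem}

In \cite{BS}, the bound \eqref{E:dim} is obtained from the equilibrium measures of a sequence of weighted
correspondences. In fact it already holds for the Julia set of one generator of maximal degree, where it
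is Garber's inequality \cite{Ga}. Section~\ref{S:dim} gives a direct counting proof.

\section{Technical Preliminaries}\label{S:prelims}

\subsection{Weak$^*$ convergence}\label{SS:weak}
We use the portmanteau theorem in the following form. Finite positive Borel measures $m_n$ on $\pro$
converge weak$^*$ to a probability measure $m$ if and only if
\[
 \limsup_{n\to\infty} m_n(\pro)\leq 1\quad\text{and}\quad
 \liminf_{n\to\infty} m_n(G)\geq m(G)\ \text{ for every open $G\subset\pro$.}
\]
The measures $\mu_n$ satisfy the first condition. Indeed, a rational map of degree $d$ has at most $d+1$
repelling fixed points (the identity has none), and $\sum_{|w|=n}\deg(g_w)=D^n$. Hence
\begin{equation}\label{E:mass}
 \mu_n(\pro)\,\leq\,1+(N/D)^n.
\end{equation}

\subsection{Inverse branches}
Let $U\subset\cplx$ be a domain. A \emph{branch of order $n$} on $U$ is a pair $(w,\gamma)$, where $|w|=n$
and $\gamma:U\to\pro$ is a holomorphic map with $g_w\circ\gamma=\mathrm{id}_U$. All our counting uses the
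following fact.
\begin{itemize}
 \item[$(*)$] \emph{Given a word $w$ and a point $p\in\pro$, at most one branch $(w,\gamma)$ satisfies
 $p\in\gamma(U)$, and none does unless $g_w(p)\in U$.}
\end{itemize}
To see this, suppose $\gamma(z)=p$. Then $z=g_w(p)$, and by the chain rule $p$ is not a critical point of
$g_w$. So, near $z$, the map $\gamma$ is the local inverse of $g_w$ that sends $z$ to $p$. By the identity
theorem, this determines $\gamma$.

\section{Essential lemmas}\label{S:lemmas}

Let $V$ be the finite set of all critical values of $g_1,\dots,g_N$, and define
\[
 \rho\,:=\,\sum_{n=0}^{\infty}\rho_n,\qquad
 \rho_n\,:=\,D^{-n}\sum_{|w|=n}\ \sum_{v\in V}\delta_{g_w(v)}.
\]
The mass of $\rho_n$ is $(N/D)^n\,\#V$. By \eqref{E:key}, $\rho$ is a finite measure, and it is carried by a
countable set.

\begin{lemma}\label{L:count}
Let $U\subset\cplx$ be a simply connected domain. For every $n\geq0$, the number $b_n$ of branches of
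order $n$ on $U$ is at least $D^n(1-\rho(U))$.
\end{lemma}

\begin{proof}
By $(*)$, at most $D^n\rho_n(U)$ branches of order $n$ have an image that meets $V$. Let $(w,\gamma)$ be any
other branch of order $n$. Each $g_j$ is a covering over $\pro\setminus V$, and $U$ is simply connected, so
there are $\deg(g_j)$ holomorphic maps $\tilde\gamma:U\to\pro$ with $g_j\circ\tilde\gamma=\gamma$. As $j$ varies
we obtain $D$ branches $((w,j),\tilde\gamma)$ of order $n+1$, each of which determines $(w,\gamma)$. Hence
\[
 D^{-(n+1)}b_{n+1}\,\geq\,D^{-n}b_n-\rho_n(U).
\]
Since $b_0=1$, the lemma follows by summation.
\end{proof}

The second lemma makes no reference to $S$.

\begin{lemma}\label{L:fixed}
Let $U\subset\cplx$ be a domain, let $a\in U$, and let $K\subset U$ be compact. There is a finite set
$P\subset\pro$ such that every holomorphic map $\gamma:U\to\pro\setminus P$ with $\gamma(a)\in K$ has a fixed
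point $z\in U$ with $|\gamma'(z)|<1$.
\end{lemma}

\begin{proof}
Let $p_1=\infty,p_2,p_3,\dots$ be a dense sequence of distinct points of $\pro$. If the lemma is false, then
for each $m\geq3$ there is a holomorphic map $\gamma_m$ on $U$ that omits $p_1,\dots,p_m$, satisfies
$\gamma_m(a)\in K$, and has no fixed point of the required kind.

By Montel's theorem and the boundedness of $\gamma_m(a)$, we may pass to a subsequence that converges locally
uniformly to a holomorphic function $\gamma:U\to\cplx$. If $\gamma$ were non-constant, then by Hurwitz's
theorem it would omit every $p_k$, although its image is open. So $\gamma$ is a constant $c\in K$.

The functions $z-\gamma_m(z)$ therefore converge to $z-c$. By Hurwitz's theorem again, for large $m$ they have
zeros $z_m$ with $z_m\to c$. Since $\gamma_m'\to0$ uniformly near $c$, we get $|\gamma_m'(z_m)|<1$ for large $m$,
a contradiction.
\end{proof}

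\section{The proof of Theorem~\ref{T:main}}\label{S:main}

In this section we write $\mu:=\mu_\gen$. The first subsection only reproves Result~\ref{R:DS}, which
\cite{BS} quotes from \cite{DS}. A reader who accepts that result can go directly to
subsection~\ref{SS:proof}.

\subsection{The equilibrium measure}\label{SS:measure}
The argument below is the usual one with potentials; compare \cite{DS}, \cite[Section~1.1]{Gu} and \cite{RS}.

\begin{proof}[The proof of Result~\ref{R:DS}]
Let $\omega$ be the spherical area form of total mass $1$, and let $\chi\leq1$ be the chordal distance.
Normalise $dd^c$ so that $dd^c\log\chi(\cdot,a)=\delta_a-\omega$. The smooth form $\sum_jg_j^*\omega-D\omega$
has integral zero, so it equals $dd^ch$ for a smooth function $h$. The probability measures
$\omega_n:=D^{-n}\sum_{|w|=n}g_w^*\omega$ then satisfy
\[
 \omega_{n+1}-\omega_n\,=\,dd^ch_n,\qquad h_n\,:=\,D^{-n-1}\sum_{|w|=n}h\circ g_w.
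\]
As $\|h_n\|_\infty\leq(N/D)^n\|h\|_\infty$, the series $u:=\sum_{n\geq0}h_n$ converges uniformly, and $\omega_n$
converges weak$^*$ to the probability measure $\mu:=\omega+dd^cu$. The local subharmonic potentials of $\mu$ are
continuous, whereas they would equal $-\infty$ at an atom. So $\mu$ has no atoms.

Next, $\nu_n^a-\omega_n=dd^cv_n^a$, where $v_n^a:=D^{-n}\sum_{|w|=n}\log\chi(g_w(\cdot),a)\leq 0$. By rotation
invariance, the finite number $C:=\int|\log\chi(y,a)|\,\omega(a)$ does not depend on $y$. Fubini's theorem gives
\[
 \int\sum_{n\geq0}\|v_n^a\|_{L^1(\omega)}\ \omega(a)\,=\,C\sum_{n\geq0}(N/D)^n\,<\,\infty.
\]
Thus, for almost every $a$, we have $v_n^a\to0$ in $L^1(\omega)$, and so $\nu_n^a\to\mu$ as distributions. For
probability measures, this is weak$^*$ convergence.
\end{proof}

\subsection{Counting repelling fixed points}\label{SS:proof}

\begin{proof}[The proof of Theorem~\ref{T:main}]
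By \eqref{E:mass} and the portmanteau theorem, it suffices to show that $\liminf\mu_n(G)\geq\mu(G)$ for every
open set $G\subset\pro$.
\smallskip

\noindent\textbf{Step 1.} \emph{The inequality \eqref{E:local} holds for every open rectangle $U\subset\cplx$.}

Choose $a\in U$ with $\nu_n^a\weakST\mu$. Let $K\subset U$ be compact, and let $P$ be given by
Lemma~\ref{L:fixed}. Note that $P$ does not depend on $n$.

By $(*)$, distinct branches $(w,\gamma)$ on $U$ give distinct pairs $(w,\gamma(a))$, and $g_w(\gamma(a))=a$. So at
most $D^n(1-\nu_n^a(K))$ branches of order $n$ have $\gamma(a)\notin K$. Again by $(*)$, at most $N^n\,\#P$
branches of order $n$ have an image that meets $P$. Discard both kinds. By Lemma~\ref{L:count}, at least
\[
 D^n\big(\nu_n^a(K)-\rho(U)\big)-N^n\,\#P
\]
branches remain.

For each remaining branch $(w,\gamma)$, Lemma~\ref{L:fixed} provides $z\in U$ with $\gamma(z)=z$ and
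$|\gamma'(z)|<1$. Then $g_w(z)=z$ and $g_w'(z)\gamma'(z)=1$, so $z\in\Rep(g_w)$. Since $z\in\gamma(U)$, the
pairs $(w,z)$ so obtained are distinct, by $(*)$. Therefore
\[
 \mu_n(U)\,\geq\,\nu_n^a(K)-\rho(U)-(N/D)^n\,\#P.
\]
It follows that $\liminf\mu_n(U)\geq\mu(\operatorname{int}K)-\rho(U)$. Letting $K$ exhaust $U$ gives \eqref{E:local}.
\smallskip

\noindent\textbf{Step 2.} \emph{Removing $\rho$.}

Let $G$ be open and let $\eps>0$. Choose a finite set $A\ni\infty$ with $\rho(\pro\setminus A)<\eps$. As $\mu(A)=0$,
there is a compact set $E\subset G\setminus A$ with $\mu(E)>\mu(G)-\eps$. All but countably many horizontal and
vertical lines are $\mu$-null. A sufficiently fine grid of such lines thus yields disjoint open rectangles
$U_1,\dots,U_s\subset G\setminus A$ that cover $E$ up to a $\mu$-null set. By Step~1,
\[
 \liminf_{n\to\infty}\mu_n(G)\,\geq\,\sum_{i=1}^s\big(\mu(U_i)-\rho(U_i)\big)
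 \,\geq\,\mu(E)-\rho(\pro\setminus A)\,>\,\mu(G)-2\eps.
\]
Since $\eps$ is arbitrary, the theorem is proved.
\end{proof}

\section{The proof of Theorem~\ref{T:dim}}\label{S:dim}

This section is independent of the previous three. We use the classical fact that the Julia set $X$ of a rational
map $g$ of degree at least $2$ is non-empty and compact, and satisfies $g^{-1}(X)=X$. The argument for $(b)$ is a
discrete form of the mass distribution principle.

\begin{proof}[The proof of Theorem~\ref{T:dim}]
Each $g_j$ is Lipschitz in the spherical metric, so $\dim_HY=\dim_H\jul(S)$. This proves $(a)$.
\smallskip

\noindent\textbf{Step 1.} \emph{The lower bound in $(b)$.}

Let $g$ be a generator of maximal degree $d$, and let $X\subset\jul(S)\subset\cplx$ be its Julia set. Fix
$L>\max(M,1)$ and put $t:=\log d/\log L$. Every point of $X$ is the centre of a disc on which $g$ is injective and
$|g'|<L$. By compactness, there is $r>0$ such that $g$ is injective and $L$-Lipschitz on every subset of $X$ of
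diameter at most $r$. By induction on $k$, the iterate $g^k$ is injective on every $E\subset X$ with
$\di(E)\leq rL^{-k}$.

Fix $a\in X$. As $X$ contains no critical point of $g$, the set $g^{-n}(a)\subset X$ has exactly $d^n$ points.
For $n\geq k$, a set $E$ as above contains at most $d^{n-k}$ of them, because $g^k$ maps those points injectively
into $g^{-(n-k)}(a)$.

Now cover $X$ by finitely many open discs, of diameters $s_i\leq r$. Define integers $k_i\geq0$ by
$rL^{-k_i-1}<s_i\leq rL^{-k_i}$. For $n\geq\max_ik_i$ we get $d^n\leq\sum_id^{n-k_i}$, and hence
\[
 1\,\leq\,\sum_iL^{-k_it}\,\leq\,(L/r)^t\sum_is_i^t.
\]
Since $X$ is compact, it follows that $\dim_H\jul(S)\geq\dim_HX\geq t$. In particular $t\leq2$, that is,
$L\geq\sqrt d$, for every $L>\max(M,1)$. So $M\geq\sqrt d>1$, and letting $L$ decrease to $M$ gives \eqref{E:dim}.
\smallskip

\noindent\textbf{Step 2.} \emph{Sharpness.}

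As in \cite{BS}, we use power maps. Let $q_1<\dots<q_N$ be primes and let $g_j(z)=z^{q_j}$, so that no generator is
redundant. Every element of $S$ has the form $z^m$ with $m\geq2$, so $\jul(S)$ is the unit circle. It contains no
critical point of a generator, it equals $Y$, and $M=q_N$. Both sides of \eqref{E:dim} equal $1$.
\end{proof}

\end{document}
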